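# Merge-Free Petri Nets and a Trichotomy for Reachability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raskin, Weil-Kennedy and Esparza introduced branching immediate observation (BIO) nets, whose reachability problem is PSPACE-complete although their reachability sets need not be semilinear. We determine all restrictions on the numbers of consumed, produced and observed tokens that make Petri net reachability elementary. In the first part of the paper we study merge-free nets, in which every transition consumes at most one token or produces none. They extend BIO nets with synchronous annihilation. We show that their shortest runs have at most triply exponential length, even under arbitrary existential Presburger constraints. In the second part we prove a matching lower bound. Hence reachability for merge-free nets, and reachability of Presburger sets for BIO nets, are 2-EXPSPACE-complete. As a consequence, for every finite set of transition types, reachability is in PSPACE, 2-EXPSPACE-complete, or Ackermann-complete, and a simple syntactic test decides which.

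## 1 Introduction

The reachability problem for Petri nets is Ackermann-complete [5, 12, 13]. It becomes much easier if tokens interact in restricted ways. In communication-free nets, where a transition replaces one token by any number of tokens, it is NP-complete [6]. In branching immediate observation nets (BIO nets), such a transition can also observe a second token without consuming it.

Raskin, Weil-Kennedy and Esparza [17], building on [7], proved that reachability for BIO nets is PSPACE-complete. This remains true between *cubes*, the sets of markings given by a lower and an upper bound for each place. Since BIO nets can have non-semilinear reachability sets, semilinearity is not what separates easy classes of nets from hard ones. This raises the question of where the border lies.

In this paper we locate the border for all classes defined by how many tokens a transition may consume, produce and observe. The decisive case is that of *merge-free* nets, in which a transition that consumes several tokens produces none. These nets are of interest for three reasons:

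- Up to reversal, they contain every such class with elementary reachability, apart from those in which the number of tokens changes monotonically.
- They can compare unbounded numbers of tokens. So they capture the many-to-many reachability problem of BIO nets for Presburger sets in place of cubes.
- They model catalytic reaction networks with annihilation, such as the antithetic controller of [3].

We prove that reachability for merge-free nets is 2-EXPSPACE-complete, and derive a trichotomy for all finite sets of transition types. To our knowledge, the best earlier upper bound, both for merge-free nets and for Presburger reachability in BIO nets, was the general Ackermannian one.

Earlier classifications by reaction size concern mainly monotone, feed-forward or deletion-only systems [1]. Nets with one weighted input arc per transition and no observations have PSPACE-complete reachability [16]. Linear side constraints can raise complexity sharply: with them, three nonnegative counters suffice for Tower-hardness [2].

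The upper bound follows from a Shortening Theorem. We use the histories of [7, 17], but their pruning arguments do not preserve linear constraints. Instead we use linear programming duality to put prices on the transitions of a shortest run, and study how the value of a token changes over time. The lower bound follows the principle, used in [4], of certifying a weak computation by a final test. Our test rests on two rapidly converging sums of unit fractions.

Section 2 fixes notation and Section 3 defines transition types and merge-free nets. Section 4 states the Shortening and Hardness Theorems and derives the complexity results. Sections 5 and 6 prove the two theorems. Two technical lemmas are proved in the Appendix.

## 2 Preliminaries

**Multisets.** We identify multisets with vectors of natural numbers. We write $|v|$ for the 1-norm, or *size*, of a vector, and $\|v\|$ for its maximum norm.

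**Petri nets.** A net has finite sets $P$ of places and $T$ of transitions. A transition $t$ has multisets ${}^\bullet t$ and $t^\bullet$ of places, and leads from a marking $M\ge{}^\bullet t$ to $M-{}^\bullet t+t^\bullet$. The *Parikh vector* $\pi\in\mathbb N^T$ of a run counts the firings of each transition. The *reverse* net swaps ${}^\bullet t$ and $t^\bullet$. Numbers are written in binary.

**Reachability.** The reachability problem asks for a run from $M$ to $M'$. The *Presburger reachability* problem takes a net and an existential Presburger formula $\psi(M,\pi,M')$. It asks for a run whose initial marking, Parikh vector and final marking satisfy $\psi$.

**Linear algebra.** We use Farkas' lemma, Carathéodory's theorem for cones, and Cramer's rule. We also use the Steinitz lemma [8]: vectors of $\mathbb Z^d$ with maximum norm at most $B$ and sum zero can be ordered so that all partial sums have maximum norm at most $dB$. By the pigeonhole principle, they can then be partitioned into zero-sum groups of at most $(2dB+1)^d$ vectors.

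## 3 Transition Types and Merge-Free Nets

**Definition 1.** We write $C\xrightarrow{O}D$ for a transition with ${}^\bullet t=C+O$ and $t^\bullet=D+O$, and say that it has *type* $(|C|,|D|,|O|)$. The three multisets may overlap, so a transition can have several types.

For $S\subseteq\mathbb N^3$, an *$S$-net* is a net in which every transition has a type in $S$. The set $S$ *grows* if it contains some $(c,d,o)$ with $c<d$, and *shrinks* if it contains one with $c>d$. Its componentwise downward closure is ${\downarrow}S$.

Five types play a special role.

| Name | Type | Transition |
|---|---|---|
| merge | $(2,1,0)$ | $p+q\to r$ |
| split | $(1,2,0)$ | $p\to q+r$ |
| annihilation | $(2,0,0)$ | $p+q\to\emptyset$ |
| pair creation | $(0,2,0)$ | $\emptyset\to p+q$ |
| observation | $(1,1,1)$ | $p\xrightarrow{r}q$ |

**Definition 2.** A net is *merge-free* if every transition has a type $(c,d,o)$ with $c\le1$ or $d=0$.

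BIO nets have the types $(1,d,1)$. We allow their transitions to omit the source or the observed place, since permanently marked places restore the format.

**Example 3.** Hopcroft and Pansiot's net with a non-semilinear reachability set [10] is a BIO net [17], and so merge-free. The net with transitions
$$\emptyset\to z_1,\qquad \emptyset\xrightarrow{z_1}x,\qquad \emptyset\xrightarrow{x}z_2,\qquad x\to\emptyset,\qquad z_1+z_2\to\emptyset$$
is merge-free but not a BIO net.

**Grouping.** All firings of a transition $\emptyset\xrightarrow{O}D$ in a run can be moved to its first firing, and all firings of $C\xrightarrow{O}\emptyset$ to its last firing. This only adds tokens to intermediate markings.

For the same reason, $C\xrightarrow{O}\emptyset$ can be replaced by fresh transitions $p\xrightarrow{O}\emptyset$ that are required to fire $zC(p)$ times, for a common $z$. To recover a run of the original net, postpone all these deletions to the last one. Creations can be separated in the same way.

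## 4 Shortening and Hardness Theorems

Our complexity results rest on the following two theorems.

**Theorem 4 (Shortening).** Consider an instance of size $n$ of Presburger reachability for a merge-free net. If some run satisfies the formula, then so does a run whose length and initial marking have size at most $2^{2^{2^{\mathrm{poly}(n)}}}$.

**Theorem 5 (Hardness).** Given a BIO net, a marking $M$ and a system of linear equations, it is 2-EXPSPACE-hard to decide whether some run from $M$ to the empty marking has a Parikh vector satisfying the equations.

### 4.1 Complexity results

**Theorem 6.** Reachability for merge-free nets, and Presburger reachability for both merge-free nets and BIO nets, are 2-EXPSPACE-complete. Reachability is already hard for types below split, annihilation and observation.

*Proof.* By Theorem 4 we can guess a run step by step, storing its markings and Parikh vector in doubly exponential space. Savitch's theorem gives the upper bounds.

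For hardness take an instance of Theorem 5. Auxiliary variables can be represented by transitions $\emptyset\to\emptyset$. Using them, make all coefficients bounded by $2$ in absolute value and all right-hand sides $0$ or $1$.

For the $i$-th equation add places $z_i^+$ and $z_i^-$. Each transition puts its coefficient, in absolute value, into the place with the matching sign. Initially $z_i^-$ holds the right-hand side. The equations now say that $M'(z_i^+)=M'(z_i^-)$ for all $i$. So hardness for BIO nets needs only one initial marking and linear equations on the final marking.

Add the transitions $z_i^++z_i^-\to\emptyset$ and ask for the empty marking. Finally, let each other transition produce one intermediate token, which turns into the intended products by unobserved moves, splits or a deletion. ∎

**Lemma 7 (Padding Lemma).** If a finite set $S$ grows and shrinks, then reachability for ${\downarrow}S$-nets reduces in polynomial time to reachability for $S$-nets.

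*Proof.* Add a junk place. Pad every transition to a type of $S$ by consuming, producing and observing junk. Also add a transition of each type of $S$ that involves only junk. Let $J$ bound all preset and postset sizes. Put $J+|M'|$ junk tokens in the initial marking and $J+|M|$ in the final one, so that both have the same size.

A run of the new net projects to a run of the old one. Conversely, suppose that a padded run changes the total number of tokens by $e$. The numbers $d-c$ for $(c,d,o)\in S$ include both signs, so the monoid they generate is a group. Hence $-e$ is a sum of effects of junk transitions, and this sum can contain arbitrarily many growing ones. Fire the growing ones, then the padded run, then the shrinking ones. ∎

**Theorem 8 (Trichotomy).** Let $S\subseteq\mathbb N^3$ be finite. If $S$ does not grow or does not shrink, reachability for $S$-nets is in PSPACE. If $S$ grows and shrinks, the first applicable case below gives its complexity.

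1. If ${\downarrow}S$ contains merge and split, it is Ackermann-complete.
2. If ${\downarrow}S$ contains split, annihilation and observation, or contains merge, pair creation and observation, it is 2-EXPSPACE-complete.
3. Otherwise it is in PSPACE.

*Proof.* If $S$ does not grow or does not shrink, all markings on a run have size at most $\max(|M|,|M'|)$, and we can guess the run.

In case 1, a control token can simulate any transition by collecting its preset with merges and releasing its postset with splits. Apply Lemma 7 and [5, 12, 13].

In the other cases we may assume, by reversal, that ${\downarrow}S$ does not contain merge. Then $S$-nets are merge-free, and case 2 follows from Theorem 6 and Lemma 7. In case 3 one of three types is missing. Below, $n$ bounds the number of places and $W$ the preset and postset sizes.

*(a) No observation.* Every transition consumes nothing, produces nothing, or has type $(1,d,0)$. Group the firings of the first two kinds into at most $|T|$ blocks. Between the blocks the net is communication-free, and its reachability relation has an existential Presburger formula of polynomial size [6, 18]. So the problem is in NP.

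*(b) No split.* Separate creations and deletions into single tokens, and give each a private source or sink place. All transitions now have the form $p\xrightarrow{O}q$, and there are linear equations on the initial and final markings.

Let $T_{pq}$ tokens travel from $p$ to $q$ in a run. If $T_{pq}\ge nW$, it can be replaced by any number that is at least $nW$, by the pruning argument of [7]. Indeed, for each place $r$ visited by these tokens, let $W$ tokens follow the first visitor to $r$, wait, and leave with the last visitor. Additional tokens follow any of these. All observations remain possible.

So we may fix the entries below $nW$ and require only that the others be at least $nW$. This integer program has a solution of exponential size. Since the net is conservative, the corresponding run can be guessed in polynomial space.

*(c) No annihilation.* Every transition consumes at most one token, and we may assume exactly one. This extension of BIO nets is mentioned in [17, Section 8], and we adapt the replacement argument of that paper.

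Call a token of a run *mortal* if neither it nor a descendant is in $M'$. Let $\mathit{last}(q)$ be the step consuming the last mortal token of $q$. Take the first moment at which some place $p$ holds at least $nW$ original mortal tokens. Delete the futures of all original mortal tokens that are in $p$ then or later. For each place $q$ visited by these futures, let $W$ of the available tokens copy a branch leading to the earliest visit, and keep them in $q$ until $\mathit{last}(q)$.

Any token left without a future, in a place $r$ say, waits until $\mathit{last}(r)$ and copies that firing. Its products are treated likewise. This terminates because their places have later values of $\mathit{last}$.

Repeat the replacement as long as possible. Each place is chosen at most once. The surviving original tokens and the kept tokens supply all observations, and at most $|M|+|M'|+O(n^2W)$ of them are present at once. An algorithm stores these tokens exactly. Of the others it stores only the set of occupied places, and moves all tokens of one place together. ∎

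## 5 Shortening Theorem for Merge-Free Nets

We first simplify the instance. Replace $\psi$ by a system of linear equations over $\mathbb N$, with auxiliary variables, that implies $\psi$ and is satisfied by the given run. Separate deletions into single tokens. Add a place $s$ with one token, which serves as source and product of transitions without a source. Finally add fresh transitions:

- $s\to s+p$, to create the initial marking;
- $p\to\emptyset$, to remove the final marking;
- $s\to s$, one for each auxiliary variable;
- $s\to\emptyset$.

The first two kinds can be moved to the beginning and the end of a run.

Every transition is now a *rule* $t\colon p_t\xrightarrow{o_t}d_t$ with a single source place. A *solution* is a run from a given marking $M_0$ to the empty marking with $A\pi=b$. Choose $n\ge8$, polynomial in the input size, that bounds the numbers of places, rules and equations, and such that $W=2^n$ bounds $|M_0|$, $|o_t|$, $|d_t|$ and the absolute values of the entries of $A$ and $b$. "Exponential" means $2^{\mathrm{poly}(n)}$.

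Let $N$ be the length of a shortest solution. We must show that $N$ is at most triply exponential.

**Histories.** A *history* is a sequence of *blocks* $(t_1,f_1),\dots,(t_h,f_h)$ leading from $M_0$ to the empty marking. Block $j$ requires a marking of at least $f_jp_{t_j}+o_{t_j}$, even if $f_j=0$, and applies $t_j$ to $f_j$ distinct tokens. *Time $j$* is the moment after block $j$.

Tokens have identities. Each is born initially or in some block, and is consumed in a later block by *its rule*. The products of that firing are its children. We let $\pi(x)$ be the Parikh vector of the subtree of a token $x$, including the firing that consumes $x$, and call $|\pi(x)|$ the *size* of $x$.

A history with a distinguished set of tokens, called *witnesses*, is *normal* if:

- **(N1)** At most $nW$ witnesses are alive at any time, and those alive both before and after block $j$ cover $o_{t_j}$.
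- **(N2)** Every other token is consumed in the first block of its rule after its birth.

**Lemma 9.** Every solution has the Parikh vector of a normal history.

*Proof.* Start with one block per firing. Among the histories with the same $t_1,\dots,t_h$ and the same Parikh vector, take one minimising $\sum_j jf_j$. Treat each place as a stack, and let the witnesses be the tokens at height at most $W$. This gives (N1). If another token skipped a block of its rule, we could fire it there. The witnesses would still supply all observations, and the sum would decrease. ∎

**Pumps.** We first reduce the number of blocks, by removing parts that can be put back any number of times. An *anchor* for $g\in\mathbb N^T$ consists of:

- a block $j$ and a set $Y$ of tokens alive just before it;
- a firing sequence leading from the marking of $Y$ to that marking plus some extra tokens;
- a schedule, in existing blocks from $j$ on, that consumes the extra tokens and all their descendants.

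The sequence and the schedule together must have Parikh vector $g$. The anchor *uses* $Y$, block $j$ and the blocks of the schedule. By repeating the sequence and the schedule we can add any multiple of $g$ to the run. Different anchors do not interfere, because they only add tokens at the times of the history.

**Lemma 10 (Pump Lemma).** There is an exponential $c$ with the following property. Let $K\ge W$, and let $H$ be a normal history with at most $N$ firings and with anchors that together use at most $F$ tokens and blocks. Suppose that $H$ has more than $N/K+K^c(F+1)$ blocks.

Then there is a normal history $H'$ with fewer blocks and $\pi(H')=\pi(H)-g$, where $g\ge0$ and $|g|\le K^c$. It keeps the given anchors, and has an anchor for $g$ using at most $K^c$ tokens and blocks.

The idea is that a history with many blocks has an interval with few firings per block. By (N2), few tokens are active there, and so their distribution repeats. The proof is in Appendix A.

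**Prices and ranks.** Fix a linear *price* function $\varphi\colon\mathbb R^T\to\mathbb R$ and a number $G\ge W^{4n}$. Let $\theta=1/(4n^2+1)$. We write $\varphi(t)$ for the price of one firing of $t$, and $\varphi(x)$ for $\varphi(\pi(x))$.

A vector $v\in\mathbb N^T$ is *good* if $\varphi(v)\ge0$. Unit vectors have *rank* $0$. A nonzero vector $v$ has rank at most $j+1$ if it is a sum of vectors of rank at most $j$, of which at most $G|v|^{1-\theta}$ are not good. In particular, adding at most $G$ vectors raises the rank by at most one.

**Lemma 11 (Unfolding Lemma).** A vector $v$ of rank at most $j$ is a sum of good vectors of rank less than $j$ and a vector $u\ge0$ with $|u|\le G^j|v|^{1-\theta^j}$.

*Proof.* For $j=0$ take $u=v$. Otherwise apply induction to the $m\le G|v|^{1-\theta}$ summands that are not good. By concavity, their remainders have total size at most
$$G^{j-1}m^{\theta^{j-1}}|v|^{1-\theta^{j-1}}\le G^j|v|^{1-\theta^j}.\qquad∎$$

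**Lemma 12 (Path Lemma).** Let $y_0,\dots,y_k$ be a descending path of tokens whose *steps* $\pi(y_i)-\pi(y_{i+1})$ have rank at most $j$. Suppose that $\varphi(y_i)\ge\varphi(y_{i'})$ whenever $i<i'$ and the two tokens are in the same place. Then $\pi(y_0)-\pi(y_k)$ has rank at most $j+2n$. Moreover, it is a sum of at most $n$ steps and of good vectors of rank at most $j+2n$.

*Proof.* We prove the bound $j+2\ell$ when $y_0,\dots,y_{k-1}$ occupy $\ell$ places. Cut the path at the visits to the place of $y_0$. Each portion is a step followed by a possibly empty path with fewer places, and so has rank at most $j+2\ell-1$. All portions except possibly the last are good.

For the second claim, jump to the last visit to the current place, take one step, and repeat. ∎

The next lemma is the core of the proof. Its hypothesis says that no token would gain by waiting and then imitating another one.

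**Lemma 13 (Rank Lemma).** There is an exponential $D$, independent of $\varphi$ and $G$, with the following property. Let $X$ be a set of tokens of a history, closed under descendants. Suppose that $\varphi(x)\ge\varphi(y)$ whenever $x,y\in X$ are in the same place and $x$ is born before the block consuming $y$. Then $\pi(x)$ has rank at most $D$ for all $x\in X$.

The proof is in Appendix B. Put $D'=D+2n+1$ and $\varepsilon=\theta^{D'}$.

**Lemma 14 (Margin Lemma).** There is a doubly exponential $\Gamma$, independent of $\varphi$ and $G$, with the following property. Suppose that $\varphi(v)=\lambda\cdot Av-\sum_tv(t)$ for some $\lambda$. Then every nonnegative real combination $v$ of good vectors of rank at most $D'$ satisfies $|v|\le G^\Gamma\|Av\|$.

*Proof.* By Carathéodory's theorem, $v$ is a combination of at most $n$ such generators. Their *profile* is the nonincreasing list of their ranks, padded with $-1$ to length $n$. We use induction on the lexicographic order of the at most $(D'+2)^n$ profiles. The least profile gives $v=0$.

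Suppose that $|v'|\le B\|Av'\|$ holds for all smaller profiles, with $B\ge G$. Let $s=(4BWG^{D'})^{1/\varepsilon}$.

If all generators have size at most $s$, minimise $\|Av\|$ over their combinations with $|v|=1$. The minimum is positive, because $Av=0$ would give $\varphi(v)=-1$. It is the optimum of a linear program with at most $n+1$ variables and integer coefficients bounded by $Ws$. So it is at least $((n+1)Ws)^{-(n+1)}$.

Otherwise apply Lemma 11 to a generator of size greater than $s$. This gives $v=v'+u$ with $u\ge0$ and $|u|\le|v|/(4BW)$. After another use of Carathéodory's theorem, $v'$ has a smaller profile. Hence
$$\tfrac34|v|\le|v'|\le B\|Av'\|\le B\|Av\|+\tfrac14|v|,$$
that is, $|v|\le2B\|Av\|$.

In both cases the new constant is at most $B^q$, where $q=(n+1)(D'+3)/\varepsilon$. Take $\Gamma=q^{(D'+2)^n}$. ∎

**Proof of the Shortening Theorem.** Assume $c\ge3$, and let $\Lambda=6cn(\Gamma+D'+2)/\varepsilon$, which is doubly exponential. Put $K_0=W^{4n}$ and $K_i=K_{i-1}^\Lambda$. We show that $N<K_{n+2}$. Suppose otherwise, and take a normal history with the Parikh vector $\pi$ of a shortest solution.

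*Step 1: removing pumps.* For $i=1,\dots,n+1$ in turn, apply the Pump Lemma with $K=K_i$ as long as possible. Keep one anchor for each distinct removed vector. Up to stage $i$ there are at most $(K_i^c+1)^n$ such vectors, so at most $2N/K_i$ blocks remain after that stage.

Call a vector *abundant* if it has been removed at least $\sqrt N$ times. Let $U_i$ be the span of the abundant vectors after stage $i$, with $U_0=\{0\}$. These spaces increase, so $U_{i-1}=U_i$ for some $i$. Let $H$ be the history after this stage, and put
$$K=K_i,\qquad G=K_{i-1}^{3cn},\qquad k=K^3.$$
Witnesses and tokens used by anchors are *protected*.

*Step 2: finding prices.* Let $x\ne y$ be tokens of $H$ in the same place, with $x$ born before the block consuming $y$. Then $x$ can wait and imitate $y$.

- If $y$ is a descendant of $x$, we let $x$ take the role of $y$. The *support* of this change is the subtree of $x$ without the subtree of $y$.
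- Otherwise we replace the subtree of $x$ by a copy of that of $y$. The support is the subtree of $x$.

The change subtracts the *direction* $\pi(x)-\pi(y)$ from the Parikh vector. We call it an *exchange* if its support and direction have size at most $k$, and its support contains no protected token. Exchanges with disjoint supports can be performed together, and preserve all observations and anchors.

A direction is *frequent* if it belongs to at least $\sqrt N$ exchanges with disjoint supports. Let $\mathcal G$ consist of the frequent directions and of $\pm g$ for all abundant $g$.

No nonnegative combination $v$ of $\mathcal G$ satisfies $Av=0$ and $\sum_tv(t)>0$. Otherwise, by Carathéodory's theorem and Cramer's rule, there would be one with integer coefficients summing to at most $K^{O(cn)}$. This is less than $\sqrt N/(k+1)$. We could therefore greedily choose the required exchanges with disjoint supports, perform them, and put back the removed vectors with adjusted multiplicities. The result would be a solution with Parikh vector $\pi-v$, which is shorter.

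By Farkas' lemma there is a $\lambda$ such that
$$\varphi(v)=\lambda\cdot Av-\sum_tv(t)$$
is nonnegative on $\mathcal G$. In particular, $\varphi$ vanishes on $U_i$.

*Step 3: decomposing $H$.* Mark the protected tokens. For each direction that is not frequent, also mark the supports of a maximal disjoint family of exchanges with that direction. At most $3nWN/K$ tokens are marked. An exchange with unmarked support has a frequent direction, so it satisfies $\varphi(x)\ge\varphi(y)$.

Let $X$ be the set of tokens of size at most $K$ whose subtrees are unmarked. By the Rank Lemma, their Parikh vectors have rank at most $D$.

The remaining tokens form a forest closed under ancestors. Each of its leaves is marked or has size greater than $K$. So it has $O(nWN/K)$ nodes that are marked, leaves or branching. For each such node, its firing together with the subtrees of its children in $X$ has rank at most $D+1$.

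The other nodes of this forest form $O(nWN/K)$ paths. Their steps have size at most $1+WK$ and rank at most $D+1$. Cut each path into portions of size at most $k$, all but the last of size at least $K$. Two tokens of a portion that are in the same place define an exchange with unmarked support. So every portion has rank at most $D'$, by the Path Lemma.

Adding the at most $W$ trees rooted in $X$, we have written $\pi(H)$ as a sum of $O(nWN/K)\le N/\sqrt K$ vectors of rank at most $D'$. By Lemma 11 and concavity, $\pi(H)$ is a sum of good vectors of rank at most $D'$ and a remainder of size at most $G^{D'}NK^{-\varepsilon/2}$.

*Step 4: the contradiction.* The space $U_i=U_{i-1}$ is spanned by vectors of size at most $K_{i-1}^c$. By Cramer's rule, the cone $U_i\cap\mathbb R_{\ge0}^T$ is generated by integer vectors of size at most $G$. These are good and have rank at most $1$. Every abundant vector lies in this cone, and the other removed vectors have total size at most $N/K$.

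Hence $\pi=v+u$, where $v$ is as in the Margin Lemma, $u\ge0$, and
$$|u|\le2G^{D'}NK^{-\varepsilon/2}\le\frac{N}{4WG^\Gamma}$$
by the choice of $\Lambda$. Since $Av=b-Au$, we get
$$\tfrac34N\le|v|\le G^\Gamma(W+W|u|)\le WG^\Gamma+\tfrac14N.$$
So $N\le2WG^\Gamma<K_{n+2}$, a contradiction. ∎

## 6 Hardness Theorem for BIO Nets

A token of a BIO net can always decline to move. We use linear equations to make declining too expensive.

**Modules and controls.** A *module* is a BIO net with an initial marking and linear equations on firing counts and auxiliary variables. An *execution* is a run to the empty marking that satisfies the equations. Modules are combined by disjoint union and further equations. A *multiplier for $R$* is a module with variables $z,y$ whose values in executions are exactly the pairs of natural numbers with $y=Rz$.

A BIO net can implement a finite automaton with Boolean variables, which we call a *control*. One token holds the state, and each variable is a token in one of two places. The state token tests a variable by observing it. For an assignment, the variable token observes the state and moves, and the state token continues once it observes the new value. All these tokens can be deleted in the final state.

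A state can *announce* a rule, by means of a copy of the rule that observes this state. The rule then fires any number of times, possibly zero.

**Chains.** Let $K_1,\dots,K_m\ge2$ be integers, with $m\le2^\nu$, and let $P_j=K_1\cdots K_j$. The *chain* for these numbers has places $p_0,\dots,p_\nu,r$ and the following rules, where $1\le i\le\nu$ and $v\in\{0,1\}$.

| Rule | Transition | Cost |
|---|---|---|
| in | $\emptyset\to p_0$ | $m$ |
| $\mathrm{pay}_{i,v}$ | $p_{i-1}\to p_i$ | $v2^{\nu-i}$ |
| double | $p_\nu\to2p_0$ | $0$ |
| park | $p_\nu\to p_0+r$ | $0$ |
| wake | $r\to p_0$ | $0$ |
| out | $p_0\to\emptyset$ | $0$ |

Let $w_j=\mathrm{pay}_{1,v_1}\cdots\mathrm{pay}_{\nu,v_\nu}$, where $v_1\cdots v_\nu$ is $j-1$ in binary, most significant bit first. The *script* of the chain announces "in", then phases $m,m-1,\dots,1$, then "out".

To define phase $j$, write $K_j=2^\ell+\sum_{i<\ell}\beta_i2^i$ with bits $\beta_i$. For $i=0,\dots,\ell-1$ the phase announces "$w_j$ park" if $\beta_i=1$, and then in any case "$w_j$ double". It ends with "wake".

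Let $x$ and $y$ count the firings of "in" and "out", and let $\gamma$ be the total cost. All three are linear in the Parikh vector.

**Lemma 15 (Chain Lemma).** Every run that follows the script, from the empty marking to the empty marking, satisfies
$$y\le P_mx\qquad\text{and}\qquad\gamma\ge y\sum_{j=1}^m\frac1{P_j}.$$
For every $x$, some such run attains both equalities.

*Proof.* Let $x_j$ be the number of tokens after phase $j$, and let $x_{m+1}=x$. Then $x_1=y$. An announcement of "double" at most doubles the number of tokens outside $r$, and one of "park" adds at most that number to $r$. So $x_j\le K_jx_{j+1}$, which gives $y\le P_jx_{j+1}$.

A token may collect the bits of one payment from different announcements. We use Lamport's argument for reading a monotone counter [11]. After reading $i$ bits, the token's prefix is at least the $i$-bit prefix of the currently announced number. Indeed, announced numbers never increase, so this holds for the first $i-1$ bits by induction. If that inequality is strict, the next bit cannot reverse it. If it is an equality, the token reads the current $i$-th bit.

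So every split in phase $j$ is preceded by its own payment of at least $j-1$. Therefore
$$\gamma\ge mx_{m+1}+\sum_{j=1}^m(j-1)(x_j-x_{j+1})=\sum_{j=1}^mx_{j+1}\ge y\sum_{j=1}^m\frac1{P_j}.$$
Equality holds throughout if every token obeys every announcement. ∎

Take $m=2^\nu$ and all $K_j=2$. A control of size $\mathrm{poly}(\nu)$ announces the script. The equation $\gamma+x=y$ forces $x\le y/2^m$, and hence $y=2^mx$. The runs attaining equality satisfy it. We have obtained **a multiplier for $2^{2^\nu}$ of size $\mathrm{poly}(\nu)$**.

**Counter programs.** A *counter program* is a nondeterministic finite automaton with integer counters, initially zero. Its instructions are increments, decrements, zero tests, announcements and skips.

Such a program simulates a halting deterministic Turing machine that uses space $s$ with $2^{O(s)}$ instructions. It stores the two halves of the tape as numbers, and multiplies or divides by a transfer loop followed by a zero test. Before dividing, it guesses and subtracts the remainder. The tests succeed only if all guesses are correct.

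The next lemma checks all zero tests at once by counting scattered subwords, as in the theory of subword histories [15].

**Lemma 16 (Simulation Lemma).** From a counter program and a multiplier for $L$, one can construct in polynomial time a module whose executions perform exactly the accepting runs of the program with $L$ instructions.

*Proof.* Three copies of the multiplier provide variables equal to $L$, $L^2$ and $L^3$. A control follows the program, ignoring the counters. An equation requires its sequence $u$ of instructions to have length $L$.

For each word $v$ of at most three instructions add places $c_v,c'_v$. Initially only the place $c_v$ of the empty word is marked, with one token. After an instruction $a$, the control goes through the words $v$ of length at most two, in order of decreasing length, and announces
$$c_v\to c'_v\qquad\text{and then}\qquad c'_v\to c_v+c_{va}.$$
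At the end it announces the deletion of all these tokens.

Let $N_{va}$ count the firings of the second rule. By induction on $u$, each $N_v$ is at most the number of occurrences of $v$ as a scattered subword of $u$. Equality holds if all tokens obey. We force equality by the equations
$$\sum_{|v|=i}N_v=\binom Li\qquad(i=1,2,3),$$
which are linear in $L,L^2,L^3$.

Fix a counter. Let $e$ be its zero test, and let $\delta(a)$ be the effect of instruction $a$ on it. The sum of the squares of its values at all occurrences of $e$ is
$$\sum_a\delta(a)^2N_{ae}+2\sum_{a,a'}\delta(a)\delta(a')N_{aa'e}.$$
Requiring this sum to be zero enforces all its tests. ∎

Shorter runs can be padded with skips. So the first multiplier lets us announce any script printed by a deterministic machine in exponential space.

**Proof of the Hardness Theorem.** We use a variant of Sylvester's sequence that forms two divisibility chains. Let $a_0=b_0=1$ and
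$$a_j=a_{j-1}(b_{j-1}+1),\qquad b_j=b_{j-1}(a_j+1),\qquad R_j=a_jb_j.$$
Then
$$\frac1{R_{j-1}}-\frac1{a_j}=\frac1{a_jb_{j-1}}\qquad\text{and}\qquad\frac1{a_jb_{j-1}}-\frac1{b_j}=\frac1{R_j}.$$
Summing gives
$$\sum_{j=1}^m\frac1{a_j}+\sum_{j=1}^m\frac1{b_j}=1-\frac1{R_m}.\tag{1}$$

We have $R_1=6$ and $R_{j-1}^2\le R_j\le8R_{j-1}^3$. So $R_m\ge2^{2^m}$, and all these numbers have $2^{O(m)}$ bits. Addition and multiplication are computable in logarithmic space. By recursion of depth $O(m)$, any bit of any $a_j+1$ or $b_j+1$ is therefore computable in space $O(m^2)$.

Let $m=2^\nu$. Consider the chain with factors $b_{j-1}+1$, whose products are the $a_j$, and the chain with factors $a_j+1$, whose products are the $b_j$. Their scripts can be printed in space $2^{O(\nu)}$. By Lemma 16, both chains have modules of size $\mathrm{poly}(\nu)$.

Take one copy of the first chain, with variables $x_1,y_1,\gamma_1$, and two copies of the second, with indices $2$ and $3$. Impose
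$$y_1=y_2=y,\qquad\gamma_1+\gamma_2+z=y,\qquad x_1=y_3,\qquad x_3=z.$$
By Lemma 15 and (1), we have $z\le y/R_m$. We also have $y\le a_mx_1\le a_mb_mz$. So $y=R_mz$. Conversely, for every $z$ the runs attaining equality, with $x_1=b_mz$ and $x_2=a_mz$, satisfy all the equations. This is **a multiplier for $R_m\ge2^{2^{2^\nu}}$ of size $\mathrm{poly}(\nu)$**.

Apply Lemma 16 once more with this multiplier. For a suitable $\nu$, polynomial in the input length, the resulting module simulates any given deterministic machine that uses doubly exponential space. ∎

Setting $z=1$ in the last multiplier also shows that all three exponentials in Theorem 4 are needed.

## 7 Conclusion

For classes of nets defined by transition types, reachability is Ackermann-hard exactly when the nets can merge, split, grow and shrink. If any of these four abilities is missing, the problem is in 2-EXPSPACE, and merge-free nets attain this bound. For BIO nets, passing from cubes to Presburger sets raises the complexity from PSPACE-complete to 2-EXPSPACE-complete.

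Two questions remain open. Our types count tokens but do not record which of them share a place, and the results of [16] show that a finer classification would have further easy cases. Also, our hardness proof uses a number of equations that grows with the input. We do not know the complexity for one equation.

## A Proof of the Pump Lemma

**Greedy positions.** In a word over $n$ letters, a *jump* moves to the next occurrence of a chosen letter. At most $(k+1)^n$ positions are reachable from a fixed position by at most $k$ jumps. Bounds of this kind are known for piecewise testable languages [14].

To see this, let $J(k,n)$ be the maximal number of such positions, and split the word at the first position $z$ by which all letters have occurred. At most $J(k,n-1)$ reachable positions lie before $z$. The first jump does not pass $z$, and a jump across $z$ could also start at $z$. So the other positions are reachable from $z$ in at most $k-1$ jumps. Hence $J(k,n)\le J(k,n-1)+J(k-1,n)$, which gives $J(k,n)\le\binom{k+n}{n}\le(k+1)^n$.

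**Scales and weights.** Put $\kappa=K^4$ and $s_0=1$. For $0\le i<n$ define
$$s'_i=4s_i(2\kappa s_i)^{4n},\qquad k_i=2\kappa s'_i,\qquad s_{i+1}=4nW(k_i+1)^ns'_i.$$
Choose an exponential $c$, independent of $K$, such that $K^c\ge s_n^3$.

A *$k$-fork* is a token with at least two children of size greater than $k$. There are at most $N/k$ of them. The *weight* of a block is its number of firings plus, for each $i<n$, $k_i$ times the number of $k_i$-forks it consumes. If $H$ has $h$ blocks, the total weight is at most $(n+1)N\le(n+1)Kh$.

A block is *forbidden* if an anchor uses it, or if it gives birth to an anchor token or to an ancestor of one at distance at most $k_{n-1}$. At most $F(k_{n-1}+2)$ blocks are forbidden.

**Choosing an interval.** An interval has *level $i$* if it consists of $s_i$ blocks, none forbidden, carries at most $i$ distinct rules, and has average weight at most $4^{n-i}\cdot2(n+1)K$. All these bounds on averages are at most $\kappa$.

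By the hypothesis on $h$, there are at least $h/(2s_n)$ disjoint intervals of length $s_n$ without forbidden blocks. One of them has level $n$. No interval has level $0$. Let $I$ be an interval of least level, say $i+1$. Let $\Sigma$ be its set of rules and $e$ the time at which it ends.

Divide $I$ into *medium* intervals of length $s'_i$. At least half have at most twice the average weight allowed for $I$. Call these *light*. A light medium interval has weight less than $k_i$, so it consumes no $k_i$-fork.

Divide each light medium interval into *small* intervals of length $s_i$. At least half have at most four times the average weight allowed for $I$, and we call these light too. Each of them carries every rule of $\Sigma$, since otherwise it would have level $i$.

**Repeated fronts.** At a time in $I$, a living token is *parked* if it is not a witness and its rule is not in $\Sigma$. Parked tokens stay alive until time $e$. The other living tokens form the *front*.

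Consider the start of a light small interval. By (N2), every token of the front that is not a witness is consumed in that interval. So the front has at most $\kappa s_i+nW<2\kappa s_i$ tokens.

Classify tokens by their rule, by whether they are witnesses, and by whether they are *big*, meaning of size greater than $k_i$. There are at most $(2\kappa s_i)^{4n}$ distributions of such a front over these classes. Hence every light medium interval contains two light small intervals, starting at times $\alpha<\beta$, whose fronts have the same distribution.

This yields at least $2nW(k_i+1)^n$ disjoint *segments* $(\alpha,\beta]$. The parked tokens born in a segment are its *extra tokens*. No extra token is big. Indeed, the number of living big tokens cannot increase in a segment, the two fronts have equally many, and previously parked tokens remain.

**Avoiding witnesses.** Suppose that the subtree of an extra token contains a witness, and take a topmost one. Its proper ancestors in that subtree obey (N2). So its block of birth is reachable from time $e$ by at most $k_i$ jumps.

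At most $nW$ witnesses are born in one block, and the subtrees of different extra tokens are disjoint. Thus at most $nW(k_i+1)^n$ segments have an extra token with a witness in its subtree. Choose another segment. The subtrees of its extra tokens contain no anchor token either, because $I$ has no forbidden block.

**Removing the segment.** Delete the blocks of the segment and the subtrees of its extra tokens. Match the fronts at $\alpha$ and $\beta$ by a bijection that preserves classes. Join the past of each token of the first front to the future of its partner.

The result is a history $H'$. It satisfies (N1), because the deleted subtrees contain no witnesses. It satisfies (N2): a joined token that is not a witness has seen no block of its rule up to time $\alpha$, and is consumed in the first such block after $\beta$. The old anchors keep their blocks and tokens.

Let $g$ be the Parikh vector of the deleted firings. Then $|g|\le\kappa s'_i(1+Wk_i)\le K^c$. The segment consumes no parked token, and witnesses supply its observations. So it can be fired from the front alone, and reproduces the front together with the extra tokens. With the deleted subtrees as its schedule, it is an anchor for $g$ at the block following the segment. This anchor uses at most $2\kappa s_i+|g|+1\le K^c$ tokens and blocks. ∎

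## B Proof of the Rank Lemma

In this appendix all tokens belong to $X$, and the rank of a token $x$ is the rank of $\pi(x)$. A rule *occurs* in an interval of blocks if it consumes a token of $X$ there.

**Values.** For a time $\tau$, let $\mathrm{val}_\tau(p)$ be the largest price of a token of $p$ consumed after $\tau$. If there is none, use a fixed number below all prices. Values do not increase with time. By hypothesis, every token of $p$ alive at time $\tau$ has price exactly $\mathrm{val}_\tau(p)$. So if $t$ occurs in block $j$, then
$$\mathrm{val}_{j-1}(p_t)=\varphi(t)+d_t\cdot\mathrm{val}_j.\tag{2}$$

Let $\rho(\tau)$ be the largest rank of a token consumed after $\tau$, or $0$ if there is none. Going back over one block raises $\rho$ by at most $1$. We show by induction that going back over an interval in which at most $\ell$ rules occur raises $\rho$ by at most $D_\ell$, where
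$$D_0=0,\qquad D_\ell=2^{O(n^2)}(D_{\ell-1}+1).$$
Then $D=D_n$ proves the lemma.

**Arches.** Let $\Sigma$ be the set of the $\ell$ rules occurring in the interval. Starting from its end, cut off shortest subintervals in which all of $\Sigma$ occurs. This is the arch factorisation of [9], read backwards. We obtain times $\tau_0>\tau_1>\dots>\tau_m$, and *arch $i$* is the interval $(\tau_i,\tau_{i-1}]$.

An arch without its first block misses a rule, and so does the leftover prefix. Hence each arch, and the prefix, raises $\rho$ by at most $D_{\ell-1}+1$.

Write $V_i=\mathrm{val}_{\tau_i}$, which is nondecreasing in $i$. For every $t\in\Sigma$ and every arch $i$, equation (2) gives
$$V_{i-1}(p_t)\le\varphi(t)+d_t\cdot V_i,\qquad V_i(p_t)\ge\varphi(t)+d_t\cdot V_{i-1}.\tag{3}$$

Consider the graph on places with an edge from $p_t$ to each product of $t\in\Sigma$. Subtracting two instances of (3) gives $V_{j+1}(p_t)-V_{i-1}(p_t)\ge d_t\cdot(V_j-V_i)$. So if $q$ is reachable from $p$ and $n\le i\le j\le m-n$, then
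$$V_{j+n}(p)-V_{i-n}(p)\ge V_j(q)-V_i(q).\tag{4}$$

**The slowest arch.** Fix a strongly connected component $Z$ of the graph, and let $Z^+\supseteq Z$ be the set of places reachable from it. Let $z$ be the least index minimising
$$\sum_{q\in Z^+}\bigl(V_z(q)-V_{z-1}(q)\bigr),$$
and let $\mu\ge0$ be this minimum. For $t\in\Sigma$ with source in $Z^+$, define the *reduced price*
$$r(t)=\varphi(t)+d_t\cdot V_z-V_z(p_t).$$
By (3) we have $-\mu\le r(t)\le W\mu$.

Put $E=4W^n$ and $\Delta=2n+nWE$. Every arch raises the sum of the values on $Z^+$ by at least $\mu$. So by (4),
$$|V_i(p)-V_z(p)|\ge EW\mu\qquad\text{for }p\in Z\text{ and }|i-z|\ge\Delta.\tag{5}$$
For $i\le z-\Delta$ this difference is positive even when $\mu=0$, because $z$ is the least minimiser.

Set aside the arches $1,\dots,2n$ and, for every component, the arches within distance $\Delta$ of its index $z$. These are $2^{O(n^2)}$ arches. The others form at most $n+1$ *stretches* of consecutive arches. It suffices to show that a stretch raises $\rho$ by at most $n(2n+2)$.

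**Tokens consumed in a stretch.** Let the stretch consist of the arches $i_1+1,\dots,i_2$. We treat the components in reverse topological order. Suppose that $j$ bounds the ranks of the tokens consumed after the stretch, and of the tokens of $Z^+\setminus Z$ consumed in it. Let $x$ be a token of $Z$ consumed in the stretch. We show that $x$ has rank at most $j+2n+2$.

Let $\mathcal T$ be the tree obtained from $x$ by repeatedly adding, for each node consumed in the stretch, its children in $Z$. Let $L$ be its number of leaves. Every node $y$ of $\mathcal T$ in a place $p$ satisfies
$$V_{i_1}(p)\le\varphi(y)\le V_{i_2}(p).$$

The *step* of an inner node is its firing together with the subtrees of its children outside $Z$. Leaves and steps have rank at most $j+1$. The tree has fewer than $L$ branching nodes and at most $2L$ maximal paths of unary nodes. Applying the Path Lemma to these paths, we write $\pi(x)$ as a sum of:

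- good vectors of rank at most $j+2n+1$, each the difference of two tokens in the same place;
- the $L$ leaves;
- at most $3nL$ steps.

The stretch lies entirely on one side of $z$. So there are two cases.

**Case 1: $i_1\ge z+\Delta$.** Here the leaves are valuable enough to pay for the steps.

Give each leaf and each remaining step a *balance* $\beta\in\mathbb Z^Z$, namely the multiset of the places of its children in $\mathcal T$ minus its own place. These balances sum to minus the unit vector of the place of $x$.

Consider the price of such a part plus $\beta\cdot V_z$. For a leaf this is at least $EW\mu\ge3n\mu$, by (5). For a step with rule $t$ it is at least $r(t)\ge-\mu$, since each child outside $Z$, in a place $q$, has price at least $V_z(q)$.

Append to each balance a coordinate that equals $3n$ for a leaf and $-1$ for a step. Add one *root* vector cancelling the total balance, and enough vectors $(0,-1)$ to make the sum zero. By the Steinitz lemma, all these vectors split into zero-sum groups of at most $(6n(n+1)W+1)^{n+1}\le G$ members.

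In a group without the root vector, the balances cancel and there are at most $3n$ steps per leaf. So its leaves and steps add up to a good vector. Every group has rank at most $j+2$, and at most one is not good. The claim follows.

**Case 2: $i_2\le z-\Delta$.** We show that $L\le4|\pi(x)|^{1-\theta}$. Then at most $4nL\le G|\pi(x)|^{1-\theta}$ summands are not good, and the claim follows.

Choose $\eta>0$ such that all $|r(t)|\le\eta$ and $V_z(p)-V_{i_2}(p)\ge E\eta$ for $p\in Z$. If $\mu>0$, take $\eta=W\mu$. If $\mu=0$, any sufficiently small $\eta$ works. Define the *deficits*
$$f_i(p)=\frac{V_z(p)-V_i(p)}\eta,\qquad f(y)=\frac{V_z(p)-\varphi(y)}\eta\quad\text{for a token $y$ in $p$.}$$
The numbers $f_i(p)$ are nonnegative and nonincreasing in $i$ for $i\le z$.

If a token $y$ of $Z^+$ is consumed by a rule $t\in\Sigma$, then
$$\sum_{y'\text{ child of }y}f(y')=f(y)+\frac{r(t)}\eta\le f(y)+1.\tag{6}$$
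For these rules, (3) becomes
$$f_{i-1}(p_t)\ge d_t\cdot f_i-1,\qquad f_i(p_t)\le d_t\cdot f_{i-1}+1.\tag{7}$$
Let $F=\max_{p\in Z}f_{i_1}(p)$. All nodes of $\mathcal T$ have deficits in $[E,F]$, and all children of its inner nodes have nonnegative deficits. We bound $L$ in two ways.

*First bound: $LF/2\le F+|\pi(x)|$.* Let $i_0=i_1-2n$, which is nonnegative. Following a path inside $Z$, the first inequality of (7) gives $f_{i_0+n}(p)\ge F-n$ for every $p\in Z$.

Take a leaf of $\mathcal T$, in a place $p$, and cut its subtree at time $\tau_{i_0}$. Repeatedly replace a node by a descendant in the same place, until no place repeats on a branch. The resulting tree has at most $n$ firings on each branch and at most $W^n$ firings in total. Its unconsumed tokens are among those of the cut subtree.

By induction on height, using the second inequality of (7), these tokens have total deficit at least
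$$f_{i_0+n}(p)-W^n\ge F-n-W^n\ge F/2.$$
So the descendants of $x$ alive at time $\tau_{i_0}$ have total deficit at least $LF/2$. Summing (6) shows that this total is at most $f(x)+|\pi(x)|\le F+|\pi(x)|$.

*Second bound: $L\le F^{4n^2}$.* Give each edge from a branching node $y$ of $\mathcal T$ to a child $y'$ the weight $f(y')/(f(y)+1)$. Give all other edges weight $1$. By (6), the products of the weights along the $L$ branches sum to at most $1$. It suffices to show that each product is at least $F^{-4n^2}$.

Fix a branch. Going down, the deficit increases by at most $1$ per edge. Among the tokens of one place it never decreases, by the hypothesis of the lemma. At a branching node it *drops* from some $a$ to some $a'$ with
$$E\le a'\le a+1-E.$$
Say that this drop *covers* an integer $k$ if $a'\le k\le a-n-1$.

An integer $k$ is covered by at most $n^2+1$ drops. Indeed, between two such drops the rounded deficit $\lceil f\rceil$ passes through $k+1,\dots,k+n+1$ in this order. Two of these $n+1$ values are taken in the same place. So the rounded deficit of some place strictly increases within this range, and this can happen at most $n$ times per place.

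For a single drop, summing over the integers it covers gives
$$\sum_k\frac1k\ \ge\ \ln\frac{a-n-1}{a'+1}\ \ge\ \ln\frac{a+1}{a'}-\frac{n+3}{a'}\ \ge\ \frac12\ln\frac{a+1}{a'}.$$
The last inequality holds because $\ln\frac{a+1}{a'}\ge\ln(1+E/a')\ge\frac E{2a'}$ and $E\ge4(n+3)$. Summing over the drops of the branch,
$$\sum\ln\frac{a+1}{a'}\le2(n^2+1)\sum_{2\le k\le F}\frac1k\le4n^2\ln F.$$
This proves the second bound.

If $L<4$, the required estimate is immediate. Otherwise the first bound gives $LF\le4|\pi(x)|$, and the second then gives $L^{1+1/(4n^2)}\le4|\pi(x)|$. Hence $L\le4|\pi(x)|^{1-\theta}$. ∎
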